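\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dint}{{\rm d}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the central limit theorem for the radial spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the radial spanning tree of a Poisson point process in a convex body, every point is joined to the closest vertex of smaller norm. Schulte and Th\"ale determined the asymptotic mean and variance of the sums of powers of its edge lengths and proved a Berry-Esseen bound of order $t^{-1/2}$, where $t$ is the intensity. This note gives a short, self-contained proof of these results without Malliavin calculus. The normal approximation comes from a size-bias coupling which empties a region next to an inserted point, and the lower variance bound comes from emptying a large cube.
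\end{abstract}

\section{Introduction and results}

Many random graphs of stochastic geometry arise by joining each point of a point process to a nearby point that precedes it in some order. Ordering the points by their distance from the origin leads to the radial spanning tree, a model for communication networks due to Baccelli and Bordenave \cite{BaBo}.

Fix $d\geq 2$ and a compact convex set $W\subset\R^d$ with $0\in W$ and volume $|W|>0$. For $t\geq 1$ let $\eta_t$ be a Poisson point process of constant intensity $t$ in $W$. For a finite set $\xi\subset\R^d$ and $x\neq 0$ put
$$
\ell(x,\xi):=\min\{\|x-y\|: y\in\xi\cup\{0\},\ \|y\|<\|x\|\}\,.
$$
The radial spanning tree joins each $x\in\eta_t$ to the almost surely unique point attaining this minimum for $\xi=\eta_t$. Its edge-length functionals are
$$
\cL_t^{(a)}:=\sum_{x\in\eta_t}\ell(x,\eta_t)^a\,,\qquad a\geq 0\,.
$$

Penrose and Wade \cite{PenroseWade} asked whether the total length $\cL_t^{(1)}$ is asymptotically Gaussian. Schulte and Th\"ale \cite{ST} answered this with the two theorems below. Their proof rests on two results of Last, Peccati and Schulte \cite{LPS}, a second-order Poincar\'e inequality and a lower variance bound. To apply the latter they pass to the directed spanning forest and construct separate point configurations for $a<1$ and $a\geq 1$. The general tools have since been improved. Berry-Esseen bounds for sums of stabilizing or localizing scores are given in \cite{LSY,TY}, and a reverse Poincar\'e inequality in \cite{SchulteTrapp}. Certain negative exponents $a$ are treated in \cite{Trauthwein}, and the hyperbolic radial spanning tree in \cite{RSTT}. The general bounds just mentioned all rely on Malliavin calculus or chaos expansions, and the Berry-Esseen bounds leave the lower variance bound as a separate task. Our aim is to prove both theorems directly, using no theory beyond basic properties of the Poisson point process.

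We write $\kappa_d$ for the volume of the unit ball in $\R^d$ and set $m_a:=(2/\kappa_d)^{a/d}\,\Gamma(1+a/d)$.

\begin{theorem}[\cite{ST}]\label{thm:Variance}
For every $a\geq 0$,
\begin{equation}\label{eq:Expectation}
\lim_{t\to\infty}t^{a/d-1}\,\BE[\cL_t^{(a)}]=m_a\,|W|
\end{equation}
and
\begin{equation}\label{eq:Variance}
\lim_{t\to\infty}t^{2a/d-1}\,\BV[\cL_t^{(a)}]=v_a\,|W|\,,
\end{equation}
where $v_a\in(0,\infty)$ depends on $a$ and $d$ alone.
\end{theorem}

\begin{theorem}[\cite{ST}]\label{thm:CLT}
For every $a\geq 0$ there is $C<\infty$, depending on $W$, $a$ and $d$ alone, such that
$$
\sup_{s\in\R}\Bigg|\BP\Bigg(\frac{\cL_t^{(a)}-\BE[\cL_t^{(a)}]}{\sqrt{\BV[\cL_t^{(a)}]}}\leq s\Bigg)-\BP(Z\leq s)\Bigg|\leq C\,t^{-1/2}\,,\qquad t\geq 1\,,
$$
where $Z$ is a standard Gaussian random variable.
\end{theorem}

Our starting point is that an edge is longer than $u$ exactly when a certain deterministic region is empty, and that conditioning a Poisson point process on such an event amounts to deleting the points in the region. We use this twice. First, emptying a cube of side length $R$ removes an expected edge weight of order $R^d$, while the edges starting outside the cube gain only $O(R^{d-1})$. Thus $\cL_t^{(a)}$ is negatively correlated with the number of empty cubes, and the Cauchy-Schwarz inequality gives $v_a>0$ for all $a>0$ at once. Second, inserting a point and emptying a region next to it is an exact size-bias coupling for $\cL_t^{(a)}$. With this coupling, Theorem \ref{thm:CLT} reduces to a single localization estimate. No second-order difference operators, moment bounds for difference operators or auxiliary random graphs are needed.

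Several ingredients have precedents. Size biasing is a classical device in Stein's method, see \cite{GoldsteinRinott} and, for geometric models, \cite{GoldsteinPenrose}. Integrals of indicators of empty sets are studied in \cite{delBarrio} by Malliavin calculus. Closest to our normal approximation argument is the work of Chen, R\"ollin and Xia \cite{CRX}, who derive an identity of the form \eqref{eq:Kernel} from Palm couplings and apply it to Voronoi tessellations. Proposition \ref{prop:Stein} is a simplified variant of their Theorem 2.1, with two error terms instead of five and no truncation. Its proof uses the same recursive argument, which they trace to \cite{Raic,ChenRoellin}. Approximation by variables of finite range is standard in stabilization theory \cite{PenroseYukich,TY}, and lower variance bounds based on local events in many cubes go back at least to \cite{AvramBertsimas}. The limits in Theorem \ref{thm:Variance} are obtained from the Mecke formula and dominated convergence, as in \cite{ST}. What this note adds is the coupling for the radial spanning tree, the empty-cube argument and the resulting short proof.

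Section \ref{sec:Preliminaries} contains the tools, Section \ref{sec:Variance} the proof of Theorem \ref{thm:Variance}, and Section \ref{sec:CLT} that of Theorem \ref{thm:CLT}.

\section{Preliminaries}\label{sec:Preliminaries}

\paragraph{Notation.} We write $|A|$ for the Lebesgue measure of a Borel set $A$ and $B^d(x,r)$ for the closed ball of radius $r$ around $x$. Constants $c,C\in(0,\infty)$ depend only on $W$, $a$ and $d$ and may change from line to line. It is convenient to rescale to intensity one, so we put
$$
V:=t^{1/d}W\,,\qquad \eta:=t^{1/d}\eta_t\,,\qquad F(\xi):=\sum_{x\in\xi}\ell(x,\xi)^a\,.
$$
Then $F:=F(\eta)=t^{a/d}\cL_t^{(a)}$. As $\ell(x,\xi)\leq\|x\|$, all moments of $F$ are finite. Note that $\ell(x,\xi)$ is non-increasing in $\xi$ and does not change when $x$ is added to $\xi$.

\paragraph{Poisson point processes.} The restrictions of $\eta$ to disjoint sets are independent, and the number of its points in $A\subset V$ is Poisson distributed with mean $|A|$. In particular, given $\eta\cap A=\emptyset$, the process $\eta$ has the law of $\eta\setminus A$. We also use, for $k=1$ and $k=2$, the Mecke formula \cite[Theorems 4.1 and 4.4]{LastPenrose}
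$$
\BE\sum_{x_1,\ldots,x_k\in\eta\text{ distinct}}g(x_1,\ldots,x_k,\eta)=\int_{V^k}\BE\, g(x_1,\ldots,x_k,\eta\cup\{x_1,\ldots,x_k\})\,\dint(x_1,\ldots,x_k)\,,
$$
which holds if $g$ is measurable and either non-negative or such that the right-hand side converges absolutely.

\paragraph{Empty regions.} Let $a>0$. For $\theta=(x,u)$ in $\Theta:=\{(x,u):x\in V,\ 0<u<\|x\|\}$ define
$$
S_\theta:=\{y\in V\cap B^d(x,u):\|y\|<\|x\|\}\,.
$$
For finite $\xi\subset V$ we have $\ell(x,\xi)>u$ if and only if $\xi\cap S_\theta=\emptyset$. Therefore
\begin{equation}\label{eq:Layer}
\ell(x,\xi)^a=\int_0^{\|x\|}\I\{\xi\cap S_{(x,u)}=\emptyset\}\,au^{a-1}\,\dint u\,.
\end{equation}
Equip $\Theta$ with the measure $\mu(\dint\theta):=au^{a-1}\,\dint u\,\dint x$. By \eqref{eq:Layer} and the Mecke formula, every Borel set $Q$, including $Q=\emptyset$, satisfies
\begin{equation}\label{eq:Mean}
\BE F(\eta\setminus Q)=\int_\Theta\I\{x\notin Q\}\,e^{-|S_\theta\setminus Q|}\,\mu(\dint\theta)\,.
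\end{equation}
The following volume bound is Lemma 3.1 of \cite{ST}, here with a direct proof.

\begin{lemma}\label{lem:Volume}
With $\alpha:=|W|/(2\diam W)^d$ one has $\alpha u^d\leq|S_\theta|\leq\kappa_du^d$ for all $\theta=(x,u)\in\Theta$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $p$ be the point of the segment $[0,x]\subset V$ at distance $u/2$ from $x$, and let $\lambda:=u/(2\diam V)\leq 1$. The set $p+\lambda(V-p)$ has volume $\alpha u^d$. It lies in $V$ by convexity, and in $B^d(p,u/2)\subset B^d(x,u)\cap B^d(0,\|x\|)$. Up to a null set it is thus contained in $S_\theta$.
\end{proof}

\paragraph{Normal approximation.} The next result is all we need from Stein's method.

\begin{proposition}\label{prop:Stein}
Let $X$ be a centred random variable with variance $\sigma^2\in(0,\infty)$. Let $K$ be a jointly measurable random function on $\R$ with $\BE\int_\R|K(r)|\,\dint r<\infty$ such that
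\begin{equation}\label{eq:Kernel}
\BE[Xf(X)]=\BE\int_\R f'(X+r)K(r)\,\dint r
\end{equation}
for all continuously differentiable $f$ with bounded derivative. Then
$$
\sup_{s\in\R}|\BP(X/\sigma\leq s)-\BP(Z\leq s)|\leq\frac{4}{\sigma^2}\int_\R\BE|K(r)-\BE K(r)|\,\dint r+\frac{13}{\sigma^3}\int_\R|r|\,|\BE K(r)|\,\dint r\,.
$$
\end{proposition}

\begin{proof}
Replacing $X$ by $X/\sigma$ and $K(r)$ by $K(\sigma r)/\sigma$, we may assume $\sigma=1$. Call the supremum $D$ and the two integrals $T_1$ and $T_2$, and put $k(r):=\BE K(r)$. Taking $f(w)=w$ in \eqref{eq:Kernel} gives $\int k(r)\,\dint r=1$. Hence $T_2>0$, and we may assume $T_2<\infty$.

For $s\in\R$ and $\varepsilon>0$ let $h$ equal $1$ on $(-\infty,s]$, vanish on $[s+\varepsilon,\infty)$ and be linear in between. Stein's equation $f'(w)-wf(w)=h(w)-\BE h(Z)$ is solved by
$$
f(w)=e^{w^2/2}\int_{-\infty}^w(h(y)-\BE h(Z))\,e^{-y^2/2}\,\dint y\,.
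$$
The integral over the whole line vanishes, so $|f(w)|\leq e^{w^2/2}\int_{|w|}^\infty e^{-y^2/2}\,\dint y\leq\min\{2,1/|w|\}$, and consequently $|f'|\leq 2$. By \eqref{eq:Kernel},
$$
\BE h(X)-\BE h(Z)=\int_\R\BE[f'(X)-f'(X+r)]\,k(r)\,\dint r-\BE\int_\R f'(X+r)(K(r)-k(r))\,\dint r\,.
$$
The last term is at most $2T_1$ in absolute value. For the first term we use Stein's equation again, together with
\begin{align*}
\BE|(X+r)f(X+r)-Xf(X)|&\leq 2|r|+2|r|\,\BE|X|\leq 4|r|\,,\\
|\BE h(X+r)-\BE h(X)|&\leq\frac{|r|}{\varepsilon}\,\sup_{w\in\R}\BP(w<X\leq w+\varepsilon)\leq\frac{|r|}{\varepsilon}\Big(\frac\varepsilon2+2D\Big)\,,
\end{align*}
where we used that the density of $Z$ is less than $1/2$. It follows that $|\BE h(X)-\BE h(Z)|\leq 2T_1+(9/2+2D/\varepsilon)T_2$ for every $s$. The indicator of $(-\infty,s]$ lies between $h(\cdot+\varepsilon)$ and $h$, whence
$$
D\leq 2T_1+(9/2+2D/\varepsilon)\,T_2+\varepsilon/2\,.
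$$
Choosing $\varepsilon=4T_2$ and solving for $D$ gives $D\leq 4T_1+13T_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:Variance}}\label{sec:Variance}

For $a=0$ the variable $F$ is Poisson distributed with mean $t|W|$, and the theorem holds with $v_0=1$. So let $a>0$. We first compute the limits and then show that $v_a>0$.

\begin{proof}[Proof of \eqref{eq:Expectation} and \eqref{eq:Variance}]
Fix an interior point $w\neq 0$ of $W$, and put $x=t^{1/d}w$ and $\omega=w/\|w\|$. For $z\in\R^d$ and $u>0$ consider the half-ball
$$
H(z,u):=\{y\in B^d(z,u):\langle y-z,\omega\rangle<0\}\,.
$$
For large $t$ we have $(x+z,u)\in\Theta$ and $B^d(x+z,u)\subset V$. Moreover, $\|x+y\|<\|x+z\|$ is equivalent to $2t^{1/d}\langle y-z,w\rangle<\|z\|^2-\|y\|^2$. Hence
\begin{equation}\label{eq:HalfBall}
\lim_{t\to\infty}\I\{x+y\in S_{(x+z,u)}\}=\I\{y\in H(z,u)\}\qquad\text{if }\langle y-z,\omega\rangle\neq 0\,.
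\end{equation}
Substitute $x=t^{1/d}w$ in \eqref{eq:Mean} with $Q=\emptyset$. By \eqref{eq:HalfBall}, Lemma \ref{lem:Volume} and dominated convergence,
$$
\lim_{t\to\infty}t^{-1}\,\BE F=|W|\int_0^\infty e^{-\kappa_du^d/2}\,au^{a-1}\,\dint u=m_a\,|W|\,,
$$
which is \eqref{eq:Expectation}.

Next, split $F^2$ into diagonal and off-diagonal terms. By \eqref{eq:Layer} and the Mecke formula with $k=2$,
$$
\BV F=\BE\sum_{x\in\eta}\ell(x,\eta)^{2a}+\int_\Theta\int_\Theta q(\theta,\theta')\,\mu(\dint\theta')\,\mu(\dint\theta)\,,
$$
where, for $\theta=(x,u)$ and $\theta'=(x',u')$,
$$
q(\theta,\theta'):=\I\{x'\notin S_\theta,\ x\notin S_{\theta'}\}\,e^{-|S_\theta\cup S_{\theta'}|}-e^{-|S_\theta|-|S_{\theta'}|}\,.
$$
This function vanishes if $\|x-x'\|>u+u'$, and $|q|\leq\exp(-\alpha\max\{u,u'\}^d)$ by Lemma \ref{lem:Volume}. After the substitution $x=t^{1/d}w$, $x'=x+z$, these two facts provide an integrable majorant that does not depend on $t$. Using \eqref{eq:HalfBall}, and \eqref{eq:Expectation} with exponent $2a$ for the diagonal, we obtain $t^{-1}\BV F\to v_a|W|$ with the finite constant
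\begin{align*}
v_a:=m_{2a}+\int_{\R^d}\int_0^\infty\!\!\int_0^\infty\Big(&\I\{z\notin H(0,u),\ 0\notin H(z,u')\}\,e^{-|H(0,u)\cup H(z,u')|}\\
&-e^{-\kappa_d(u^d+(u')^d)/2}\Big)\,a^2(uu')^{a-1}\,\dint u\,\dint u'\,\dint z\,.
\end{align*}
By rotation invariance this expression does not depend on $\omega$.
\end{proof}

Positivity rests on the next lemma. The idea is that a point outside a cube always keeps a wedge of possible neighbours, provided that no face of the cube is orthogonal to the radial direction.

\begin{lemma}\label{lem:Cube}
There are a ball $U\subset W$ of positive radius and a number $R\geq 1$ such that, for all sufficiently large $t$, every closed axis-parallel cube $Q\subset t^{1/d}U$ of side length $R$ satisfies
$$
\BE F-\BE F(\eta\setminus Q)\geq 1\,.
$$
\end{lemma}

\begin{proof}
Since $d\geq 2$, there is a closed ball $U'\subset W$ of positive radius that misses the coordinate axes. By compactness, each of its points makes an angle of at least some $\varphi>0$ with each of the $2d$ unit vectors parallel to the axes. Let $U$ be the concentric ball of half the radius, and put $\beta:=\min\{\alpha/2,\varphi\kappa_d/(4\pi)\}$. Fix $R\geq 1$ and let $Q$ be as in the statement. We claim that, once $t$ exceeds a threshold depending on $R$,
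\begin{equation}\label{eq:Wedge}
|S_\theta\setminus Q|\geq\beta u^d\qquad\text{for all }\theta=(x,u)\in\Theta\text{ with }0<\dist(x,Q)\leq u\,.
\end{equation}

If $\alpha u^d\geq 2R^d$, this follows from Lemma \ref{lem:Volume}. Otherwise $u$ is bounded independently of $t$, so that $B^d(x,u)\subset t^{1/d}U'\subset V$ for large $t$. As $x\notin Q$, there is a unit vector $n$ parallel to an axis with $\langle y-x,n\rangle<0$ for all $y\in Q$. The wedge
$$
\{y\in B^d(x,u):\langle y-x,n\rangle>0,\ \langle y-x,x\rangle<0\}
$$
therefore misses $Q$. Its opening angle is the angle between $x$ and $n$, so its volume is at least $\varphi\kappa_du^d/(2\pi)$. A point $y$ of the wedge that is not in $S_\theta$ has $\|y\|\geq\|x\|$ and hence $-u^2/2\leq\langle y-x,x\rangle<0$. Such points fill a volume of at most $\kappa_{d-1}u^{d+1}/(2\|x\|)$. Since $u$ is bounded and $\|x\|\geq ct^{1/d}$, this is at most half the volume of the wedge for large $t$, and \eqref{eq:Wedge} follows.

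Now compare the formulas \eqref{eq:Mean} for $\emptyset$ and for $Q$. Their integrands agree where $\dist(x,Q)>u$. For large $t$ we have $\|x\|>1$ on $Q$, so the pairs with $x\in Q$ and $u\leq 1$ contribute at least $e^{-\kappa_d}R^d$ to $\BE F$. No pair with $x\in Q$ contributes to $\BE F(\eta\setminus Q)$. Bounding the remaining part of $\BE F(\eta\setminus Q)$ by \eqref{eq:Wedge}, we get
\begin{align*}
\BE F-\BE F(\eta\setminus Q)&\geq e^{-\kappa_d}R^d-\int_0^\infty\big((R+2u)^d-R^d\big)\,e^{-\beta u^d}\,au^{a-1}\,\dint u\\
&\geq e^{-\kappa_d}R^d-CR^{d-1}\,.
\end{align*}
Here $C$ does not depend on $R$, because $\beta$ does not. It remains to choose $R$ large.
\end{proof}

\begin{proof}[Proof that $v_a>0$]
For large $t$ the ball $t^{1/d}U$ contains $J\geq ct$ disjoint cubes $Q_1,\ldots,Q_J$ as in Lemma \ref{lem:Cube}. The indicators $I_j:=\I\{\eta\cap Q_j=\emptyset\}$ are independent with mean $p:=e^{-R^d}$, and
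$$
\Cov(F,I_j)=p\,\big(\BE F(\eta\setminus Q_j)-\BE F\big)\leq-p\,.
$$
The Cauchy-Schwarz inequality gives $(Jp)^2\leq\BV[F]\,\BV[I_1+\ldots+I_J]\leq Jp\,\BV F$. Thus $\BV F\geq Jp\geq cpt$.
\end{proof}

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

We apply Proposition \ref{prop:Stein} to $X:=F-\BE F$. If $a=0$, the Mecke formula gives \eqref{eq:Kernel} with the deterministic function $K=t|W|\,\I_{(0,1)}$, and the theorem follows at once. So let $a>0$.

For $\theta=(x,u)\in\Theta$ we empty $S_\theta$, insert $x$ and record the change of $F$:
$$
\eta_\theta:=(\eta\setminus S_\theta)\cup\{x\}\,,\qquad\Delta_\theta:=F(\eta_\theta)-F(\eta)\,.
$$
We also put $\nu(\dint\theta):=e^{-|S_\theta|}\,\mu(\dint\theta)$ and $\chi_r(s):=\I\{0<r<s\}-\I\{s<r<0\}$. By \eqref{eq:Mean}, the measure $\nu$ has total mass $\BE F$.

\begin{lemma}\label{lem:Coupling}
The assumptions of Proposition \ref{prop:Stein} hold with $K(r):=\int_\Theta\chi_r(\Delta_\theta)\,\nu(\dint\theta)$.
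\end{lemma}

\begin{proof}
The variance of $F$ is positive, since $F=0$ and $F>0$ both have positive probability. All $|\Delta_\theta|$ are bounded by $(\diam V)^a(\#\eta+1)$, which gives the integrability of $K$ and justifies the interchanges below. Given $f$, put $g(\xi):=f(F(\xi)-\BE F)$. By the Mecke formula, \eqref{eq:Layer} and the independence of $\eta\cap S_\theta$ and $\eta\setminus S_\theta$,
$$
\BE[Fg(\eta)]=\int_\Theta\BE\big[\I\{\eta\cap S_\theta=\emptyset\}\,g(\eta\cup\{x\})\big]\,\mu(\dint\theta)=\int_\Theta\BE g(\eta_\theta)\,\nu(\dint\theta)\,.
$$
Subtracting $\BE F\,\BE g(\eta)=\nu(\Theta)\,\BE g(\eta)$ yields
$$
\BE[Xf(X)]=\int_\Theta\BE[f(X+\Delta_\theta)-f(X)]\,\nu(\dint\theta)\,.
$$
This is \eqref{eq:Kernel}, because $f(X+s)-f(X)=\int_\R f'(X+r)\chi_r(s)\,\dint r$.
\end{proof}

The next lemma shows that, with high probability, $\Delta_\theta$ agrees with a bounded variable of finite range. Put $\Lambda:=(2\kappa_d/\alpha)^{1/d}\geq 1$ and $M:=1+2^{d+1}\kappa_d$.

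\begin{lemma}\label{lem:Local}
For all $\theta=(x,u)\in\Theta$ and $\rho\geq 0$ there is a random variable $\Delta_\theta^\rho$, determined by $\eta\cap B^d(x,3\rho)$, such that
$$
|\Delta_\theta^\rho|\leq M\rho^{a+d}\qquad\text{and}\qquad\BP(\Delta_\theta\neq\Delta_\theta^\rho)\leq Ce^{\Lambda u-\rho}\,.
$$
\end{lemma}

\begin{proof}
If $\rho<\max\{1,\Lambda u\}$, then $\Delta_\theta^\rho:=0$ will do. Otherwise let $N:=1+\#(\eta\cap B^d(x,2\rho))$ and define
$$
G(\xi):=\sum_{y\in\xi\cap B^d(x,2\rho)}\min\{\ell(y,\xi),\rho\}^a\,,\qquad\Delta_\theta^\rho:=\big(G(\eta_\theta)-G(\eta)\big)\,\I\{N\leq M\rho^d\}\,.
$$
This variable is determined by $\eta\cap B^d(x,3\rho)$. It obeys the stated bound because $G(\eta)$ and $G(\eta_\theta)$ lie in $[0,N\rho^a]$. By Markov's inequality, $\BP(N>M\rho^d)\leq e^{-M\rho^d}\,\BE e^N\leq e^{1-\rho^d}\leq e^{1-\rho}$.

Let $\zeta:=\eta\setminus S_\theta$ and consider the event that
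\begin{equation}\label{eq:Good}
\ell(y,\zeta)\leq\rho_y:=\max\{\rho,\|y-x\|/2\}\qquad\text{for all }y\in\eta\cup\{x\}\,.
\end{equation}
On this event $\Delta_\theta=G(\eta_\theta)-G(\eta)$. Indeed, both $\eta$ and $\eta_\theta$ arise from $\zeta$ by adding points of $B^d(x,u)\subset B^d(x,\rho)$. If $\|y-x\|>2\rho$, these points are farther than $\rho_y$ from $y$. Then $\ell(y,\eta)=\ell(y,\zeta)=\ell(y,\eta_\theta)$, and the contributions of $y$ to $\Delta_\theta$ cancel. If $\|y-x\|\leq 2\rho$, then $\ell(y,\eta)$ and $\ell(y,\eta_\theta)$ are at most $\ell(y,\zeta)\leq\rho$, and the truncation in $G$ has no effect.

For fixed $y\in V\setminus\{0\}$, Lemma \ref{lem:Volume} and $\rho_y\geq\Lambda u$ give
$$
\BP(\ell(y,\zeta)>\rho_y)\leq\exp(-\alpha\rho_y^d+\kappa_du^d)\leq\exp(-\alpha\rho_y^d/2)\,;
$$
the probability is zero if $\rho_y\geq\|y\|$. By the Mecke formula, \eqref{eq:Good} thus fails with probability at most
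$$
e^{-\alpha\rho^d/2}+\int_{\R^d}e^{-\alpha\rho_y^d/2}\,\dint y\leq Ce^{-\alpha\rho^d/4}\leq Ce^{-\rho}\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Fix $r\in\R$ and put $\gamma(r):=(|r|/M)^{1/(a+d)}$. For $\rho=\gamma(r)$ we have $|\Delta_\theta^\rho|\leq|r|$ and hence $\chi_r(\Delta_\theta^\rho)=0$. Lemma \ref{lem:Local} then shows that
\begin{equation}\label{eq:One}
|\BE\chi_r(\Delta_\theta)|\leq Ce^{\Lambda u-\gamma(r)}\,.
\end{equation}
For $\theta=(x,u)$ and $\theta'=(x',u')$ take instead $\rho=\max\{\gamma(r),\|x-x'\|/6\}$. The variables $\chi_r(\Delta_\theta^\rho)$ and $\chi_r(\Delta_{\theta'}^\rho)$ are uncorrelated. Indeed, they vanish if $\rho=\gamma(r)$. Otherwise they are independent, as $B^d(x,3\rho)\cap B^d(x',3\rho)$ is a null set. For variables with values in $[-1,1]$, changing one of them on an event of probability $p$ changes the covariance by at most $4p$. So Lemma \ref{lem:Local} gives
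\begin{equation}\label{eq:Two}
\big|\Cov\big(\chi_r(\Delta_\theta),\chi_r(\Delta_{\theta'})\big)\big|\leq Ce^{\Lambda(u+u')-\rho}\leq Ce^{\Lambda(u+u')}\,e^{-\gamma(r)/2}\,e^{-\|x-x'\|/12}\,.
\end{equation}

By Lemma \ref{lem:Volume} we have $\nu(\dint\theta)\leq au^{a-1}e^{-\alpha u^d}\,\dint u\,\dint x$. Moreover, $\int_0^\infty u^{a-1}e^{\Lambda u-\alpha u^d}\,\dint u<\infty$ since $d\geq 2$, and $|V|=t|W|$. Integrating \eqref{eq:One} and \eqref{eq:Two} therefore yields
$$
|\BE K(r)|\leq Ct\,e^{-\gamma(r)}\qquad\text{and}\qquad\BE|K(r)-\BE K(r)|\leq\sqrt{\BV K(r)}\leq C\sqrt t\,e^{-\gamma(r)/4}\,.
$$
The functions $|r|e^{-\gamma(r)}$ and $e^{-\gamma(r)/4}$ are integrable over $\R$. With $\sigma^2=\BV F$, Proposition \ref{prop:Stein} now gives
$$
\sup_{s\in\R}|\BP(X/\sigma\leq s)-\BP(Z\leq s)|\leq C\Big(\frac{\sqrt t}{\sigma^2}+\frac{t}{\sigma^3}\Big)\,.
$$
By Theorem \ref{thm:Variance} there is $t_0$, depending only on $W$, $a$ and $d$, such that $\sigma^2\geq ct$ for $t\geq t_0$. For these $t$ the right-hand side is at most $Ct^{-1/2}$. For $1\leq t<t_0$ the left-hand side is at most $1\leq\sqrt{t_0}\,t^{-1/2}$. Since $X/\sigma$ is the standardization of $\cL_t^{(a)}$, the theorem follows.
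\end{proof}

\end{document}
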